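\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Deg}{\operatorname{Deg}}

\title[Weak Omori-Yau maximum principle for graphs]{A direct proof of the weak Omori-Yau maximum principle for stochastically complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Huang's theorem that a weighted graph is
stochastically complete exactly when it satisfies the weak Omori-Yau
maximum principle. The proof starts from the definition $P_t1=1$ and
does not use the characterization by $\lambda$-subharmonic
functions. The vertex required by the principle is found as a
maximum point of $f+\varphi$, where $\varphi$ is a single finitely
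supported function obtained by orthogonal projection.
\end{abstract}

\maketitle

\section*{Introduction}
A graph with heat semigroup $P_t$ is stochastically complete if
$P_t1=1$, that is, if its continuous time random walk has infinite
lifetime. Wojciechowski \cite{WojThesis} and Weber \cite{Weber}
investigated this property for locally finite graphs, and Keller and
Lenz \cite{KL} for arbitrary weighted graphs. In the latter
generality, Huang \cite[Theorem 2.2]{Huang} proved that it is
equivalent to the weak Omori-Yau maximum principle, as Pigola, Rigoli
and Setti \cite{PRS} had done for manifolds. His theorem is now a
standard tool, see \cite[Corollary 7.29]{KLW},
\cite[Theorem 3.3]{WojSurvey} and, for a recent application,
\cite{BHSW}.

The substantial implication is that stochastic completeness gives the
maximum principle. Huang truncates a function violating the principle
to obtain a bounded $\lambda$-subharmonic function. He then quotes
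the Liouville theorem of Keller and Lenz \cite[Theorem 1]{KL}, whose
roots are in the work of Feller \cite{Feller} and Reuter
\cite{Reuter}. Most of the work lies in the quoted theorem. One
proves a minimum principle, deduces that the resolvents of finite
subsets increase with the subset, identifies their limit, shows that
the resolvent gives the least nonnegative supersolution, and
concludes that $1-\lambda(\Delta+\lambda)^{-1}1$ is the largest
$\lambda$-subharmonic function between $0$ and $1$.

Another route is to construct first a Khas'minskii function $\gamma$
tending to infinity. This was done by Mari and Valtorta \cite{MV} for
manifolds, by Spieksma \cite{Spieksma} for Markov chains, and by
Shteynberg and Wojciechowski \cite{SW} for graphs. The maximum
principle can then be derived from the existence of $\gamma$, as
Albanese, Al\'{\i}as and Rigoli \cite{AAR} do on manifolds.

The proof in this note needs neither the Liouville theorem nor a
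Khas'minskii function. We project one value of the $L^2$ resolvent
onto the functions supported in a finite set, add the projection to
the given function, and take a maximum point. The argument has about
the length of Huang's reduction alone, and the Liouville theorem
becomes a consequence of it.

The individual devices are classical. Perturbing a function so that
it attains its maximum goes back to Omori \cite{Omori} and Yau
\cite{Yau}. The projection is Galerkin's approximation. It solves a
finite Dirichlet problem of the kind used in \cite[Section 2]{KL}
and, in variational form, by Schmidt and Zimmermann \cite{SZ}. The
simplification comes from applying one such solution directly to the
given function, so that solutions on different sets never have to be
compared. For the easy implication we keep the usual argument of
\cite{KL, Huang}.

Section 1 recalls the setting. Section 2 contains the proof of the
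equivalence. In Section 3 we also give a brief proof of Huang's form
of Khas'minskii's criterion, and Section 4 records two by-products.

\section{Foundations}
We work in the setting of \cite{Huang}. A graph is a triple
$(V,b,\mu)$, where $V$ is countably infinite, $\mu:V\to(0,\infty)$,
and $b:V\times V\to[0,\infty)$ is symmetric, vanishes on the diagonal
and satisfies
$$\Deg(x):=\frac{1}{\mu(x)}\sum_y b(x,y)<\infty,\qquad x\in V.$$
Neither local finiteness nor connectedness is assumed. Let $F$ be the
space of real functions $u$ with $\sum_y b(x,y)|u(y)|<\infty$ for all
$x$; it contains the bounded functions. For $u\in F$ put
$$\Delta u(x)=\frac{1}{\mu(x)}\sum_y b(x,y)(u(x)-u(y)).$$
Thus $\Delta u\geq0$ at a maximum point of $u$. We write
$u^*=\sup_V u$, and we fix finite sets
$V_1\subseteq V_2\subseteq\cdots$ with union $V$.

Let $H\subseteq L^2(V,\mu)$ be the closure of the finitely supported
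functions with respect to the inner product
$$\mathcal E(u,v)=\frac12\sum_{x,y}b(x,y)(u(x)-u(y))(v(x)-v(y))
+\langle u,v\rangle,$$
where $\langle\cdot,\cdot\rangle$ is the inner product of
$L^2(V,\mu)$. Convergence in the Hilbert space $H$ implies pointwise
convergence. Taking for $v$ the indicator $1_x$ of a vertex gives,
for bounded $u\in H$,
\begin{equation}\label{green}
\mathcal E(u,1_x)=\mu(x)\,(\Delta u+u)(x).
\end{equation}

The heat semigroup $P_t$ is the semigroup on $L^2(V,\mu)$ of the
Dirichlet form $Q=\mathcal E-\langle\cdot,\cdot\rangle$ with domain
$H$. We use two facts from its construction, valid for every
Dirichlet form \cite[Sections 1.3 and 1.4]{FOT}.
\begin{enumerate}
\item[(a)] For $h\in L^2(V,\mu)$, the resolvent
$Gh=\int_0^\infty e^{-t}P_th\,dt$ belongs to $H$, and
$\mathcal E(Gh,v)=\langle h,v\rangle$ for all $v\in H$.
\item[(b)] If $0\leq h\leq1$, then $0\leq P_th\leq1$. The semigroup
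extends to bounded functions by monotone limits; in particular,
$P_t1=\lim_n P_t1_{V_n}$.
\end{enumerate}
The graph is \emph{stochastically complete} if $P_t1=1$ for all
$t>0$. Set
$$g_n=G1_{V_n},\qquad g(x)=\int_0^\infty e^{-t}P_t1(x)\,dt.$$

\begin{lem}\label{g-lem}
We have $0\leq g_n\uparrow g\leq1$ and $\Delta g+g=1$. Stochastic
completeness is equivalent to $g\equiv1$.
\end{lem}
\begin{proof}
The first claim follows from (b) and monotone convergence. By (a) and
\eqref{green}, $\Delta g_n+g_n=1_{V_n}$, so dominated convergence
gives the second. The last claim holds because $P_t1(x)$ is at most
$1$ and is non-increasing in $t$, as $P_{t+s}1=P_tP_s1\leq P_t1$.
\end{proof}

\section{Weak Omori-Yau maximum principle}
\begin{defi}
The weak Omori-Yau maximum principle holds on $(V,b,\mu)$ if
$$\sup_{\Omega_\alpha}\Delta f\geq0,\qquad\text{where }
\Omega_\alpha=\{x\in V: f(x)>f^*-\alpha\},$$
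for all bounded nonnegative functions $f$ and all $\alpha>0$.
\end{defi}

\begin{thm}[Huang]\label{main-thm}
Stochastic completeness of $(V,b,\mu)$ is equivalent to the weak
Omori-Yau maximum principle.
\end{thm}
\begin{proof}
Suppose that the principle holds. The function $f=1-g$ is bounded and
nonnegative, and $\Delta f=-f$. If $f^*$ were positive, we would have
$\Delta f<-f^*/2$ on $\Omega_{f^*/2}$, against the principle. Hence
$g\equiv1$.

Now suppose that $g\equiv1$, and let $f$ be bounded. It suffices to
find, for each $\varepsilon>0$, a vertex $x$ with
\begin{equation}\label{goal}
f(x)>f^*-\varepsilon,\qquad \Delta f(x)>-\varepsilon.
\end{equation}
Choose a vertex $o$ with $f(o)+\varepsilon>f^*$, and then $n$ with
$f(o)+\varepsilon g_n(o)>f^*$. Project $\varepsilon g_n$ orthogonally
in $H$ onto the space of functions supported in $V_m$. These spaces
increase with $m$ and have dense union, so the projections converge
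to $\varepsilon g_n$. Hence for some $m$ the projection $\varphi$
satisfies
\begin{equation}\label{above}
f(o)+\varphi(o)>f^*.
\end{equation}
For $y\in V_m$, orthogonality and (a) give
$\mathcal E(\varphi,1_y)=\mathcal E(\varepsilon g_n,1_y)
\leq\varepsilon\mu(y)$. So by \eqref{green},
\begin{equation}\label{sub}
\Delta\varphi+\varphi\leq\varepsilon
\qquad\text{wherever }\varphi\neq0.
\end{equation}
The function $\varphi$ has finite support and $\varphi(o)>0$, so it
attains a positive maximum. There $\Delta\varphi\geq0$, and
\eqref{sub} yields $\varphi^*\leq\varepsilon$.

The function $f+\varphi$ exceeds $f^*$ at $o$, and it can do so only
on the finite set $\{\varphi>0\}$. It therefore attains its maximum
at a vertex $x$ of this set. From $(f+\varphi)(x)>f^*$,
$\Delta(f+\varphi)(x)\geq0$ and \eqref{sub} we obtain
\begin{gather*}
f(x)>f^*-\varphi(x)\geq f^*-\varepsilon,\\
\Delta f(x)\geq-\Delta\varphi(x)\geq\varphi(x)-\varepsilon
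>-\varepsilon.
\end{gather*}
This is \eqref{goal}.
\end{proof}

\begin{rem}
No lower bound on $f$ is needed. The same proof gives \eqref{goal}
for every $f\in F$ with $f^*<\infty$.
\end{rem}

\section{Khas'minskii's criterion}
The companion result \cite[Theorem 3.1]{Huang} requires only Lemma
\ref{g-lem}. We follow Huang in subtracting a small multiple of
$\gamma$ and in using the estimate
\begin{equation}\label{deg}
-\Delta u(x)\leq\Deg(x)\,(u^*-u(x)),\qquad u\in F,\ u^*<\infty,
\end{equation}
which is immediate from the definition of $\Delta$. The argument
becomes shorter when it is applied to $1-g$.

\begin{thm}[Huang]
Let $\gamma\in F$ be nonnegative, with $\gamma(x)\to\infty$ as
$\Deg(x)\to\infty$; that is, $\Deg$ is bounded on each set
$\{\gamma\leq T\}$. Suppose that for some $\lambda>0$ we have
$\Delta\gamma+\lambda\gamma\geq0$ outside a set $A$ on which $\Deg$
is bounded. Then the graph is stochastically complete.
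\end{thm}
\begin{proof}
Otherwise $v=1-g$ satisfies $v^*>0$ and $\Delta v=-v$. Let
$M\geq\lambda$ be an upper bound for $\Deg$ on $A$. Take
$\theta<v^*$ so close to $v^*$ that
$$\delta:=\theta-M(v^*-\theta)>0.$$
Put $u=v-c\gamma$, with $c>0$ so small that $U=\{u>\theta\}$ is
nonempty. On $U$ we have $v>\theta$ and $c\gamma<v^*-\theta$. In
particular, $\Deg\leq N$ on $U$ for some $N$.

The set $U$ does not meet $A$, since at a common vertex \eqref{deg}
would give $\theta<v=-\Delta v\leq M(v^*-\theta)$. Hence on $U$,
again by \eqref{deg},
$$N(u^*-u)\geq-\Delta u=v+c\Delta\gamma\geq v-\lambda c\gamma
>\delta.$$
This is impossible, because $\sup_U u=u^*$.
\end{proof}

\section{Further remarks}
(1) The Liouville theorem on which the proof in \cite{Huang} rests
can now be read off. Fix $\lambda>0$. A bounded function $v\geq0$
with $v\not\equiv0$ and $\Delta v+\lambda v\leq0$ satisfies
$\Delta v<-\lambda v^*/2$ on $\{v>v^*/2\}$. By Theorem
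\ref{main-thm}, no such function exists on a stochastically complete
graph. If instead the graph is incomplete, then so is
$(V,b,\lambda\mu)$, which has Laplacian $\Delta/\lambda$ and
semigroup $P_{t/\lambda}$. By Lemma \ref{g-lem}, the function $1-g$
of that graph is a nonzero, nonnegative, bounded solution of
$\Delta v+\lambda v=0$.

(2) In the proof of \eqref{goal}, stochastic completeness served only
to provide a vertex $o$ with $f(o)+\varepsilon g(o)>f^*$. On an
arbitrary graph the proof therefore gives a quantitative statement:
if $f\in F$ is bounded above and $\Delta f\leq-\varepsilon$ on
$\Omega_\varepsilon$ for some $\varepsilon>0$, then
$$\int_0^\infty e^{-t}P_t1(x)\,dt\leq\frac{f^*-f(x)}{\varepsilon}
\qquad\text{for all }x\in V.$$

\end{document}
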